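\documentclass[conference]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{makecell}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A Short Proof of Arbitrary Locality and Availability in Binary Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code has locality $r$ and availability $t$ when each of its symbols can be rebuilt from any one of $t$ disjoint sets of at most $r$ other symbols. Wang and Zhang proved that, for all positive integers $r$ and $t$, a set inclusion matrix defines such a binary code with length $\binom{r+t}{t}$, rate $\frac{r}{r+t}$ and minimum distance $t+1$. The main work in their proof is finding the rank of that matrix. In this paper we prove the whole statement from a generator matrix, whose columns are the $t$-fold products of $r+t$ elements that sum to zero and square to zero. The dimension is then known by construction, and the other claims follow from a one-line identity.
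\end{abstract}

\section{Introduction}
A distributed storage system should be able to restore a lost symbol by reading only a few others. The number $r$ of symbols read is called the \emph{locality} \cite{gopalan}. If a symbol has $t$ disjoint repair groups, it is said to have \emph{availability} $t$, and several requests for it can be served at the same time \cite{wz14,rawat,tamo}.

Two early constructions give this property to all coordinates. The direct product of $t$ single-parity-check codes has rate $(\frac{r}{r+1})^t$ \cite{wz14,tamo}, and for $t=2$ the complete graph gives rate $\frac{r}{r+2}$ \cite{prakash}. Wang and Zhang \cite{wz15} then obtained, for all $r$ and $t$, a binary linear code with
\begin{equation}\label{eq:par}
n=\binom{r+t}{t},\quad k=\binom{r+t-1}{t},\quad d=t+1.
\end{equation}
Its rate $\frac{r}{r+t}$ exceeds that of the direct product when $t>1$, since then $(1+\frac1r)^t>1+\frac tr$.

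In \cite{wz15}, and in later accounts such as \cite{kruglik,balaji}, this code is given by a list of parity checks that is in general redundant, so one has to determine how many of the checks are independent. That number can also be obtained from general results on inclusion matrices \cite{linial,wilson}, from results on codes spanned by minors \cite{duursma}, or from the homology of a simplex. Table~\ref{tab} summarizes these routes.

\begin{table}[htb]
\renewcommand\arraystretch{1.4}
\centering
\scriptsize
\begin{tabular}{|c|c|c|}
\hline
Route & Auxiliary object & Main step\\ \hline
Wang and Zhang \cite{wz15} & \makecell{recursive\\ block form} & \makecell{explicit row\\ dependencies}\\ \hline
Rank formulas \cite{linial,wilson} & \makecell{general inclusion\\ matrices} & a general rank theorem\\ \hline
Minors \cite{duursma} & compound matrices & Cauchy--Binet formula\\ \hline
Simplicial homology & \makecell{a second\\ boundary map} & \makecell{$\partial\partial=0$ and\\ exactness}\\ \hline
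This paper & \makecell{square-free\\ monomials} & \makecell{multiplying\\ $x_1+\cdots+x_{r+t}=0$}\\ \hline
\end{tabular}
\caption{Ways to obtain the dimension of the code}
\label{tab}
\end{table}

\subsection{Our Contribution}
We give a self-contained proof of the theorem of \cite{wz15}. It covers the same code, all three parameters in (\ref{eq:par}), and both parity check matrices named there. It has the following features.
\begin{itemize}
\item[(1)] No rank has to be computed. The generator matrix contains an identity matrix by its definition, so the block recursion and the search for dependent rows are not needed.
\item[(2)] One identity yields the repair groups, the parity check matrices and the minimum distance. It needs no induction, and $r=1$ and $t=1$ are not special cases.
\end{itemize}
The code is due to Wang and Zhang, and the algebra we use is the classical exterior algebra in characteristic two. The closest earlier use of this algebra that we know is the work of Duursma and Li \cite{duursma}, which is aimed at regenerating codes. What we contribute is the short derivation of the availability theorem from it.

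\subsection{Organization}
Definitions are collected in Section II, and the entire proof is in Section III. Section IV sets it beside the earlier arguments, and Section V is a summary.

\section{Locality and Availability}
Write $[m]=\{1,\dots,m\}$. We use $I$ for identity matrices and $M^\tau$ for the transpose of $M$.

\begin{definition}
Consider a linear code whose generator matrix has columns $g_i$. Coordinate $i$ has locality $r$ and availability $t$ if there are $t$ pairwise disjoint sets $R$ of coordinates, called repair groups, each satisfying $i\notin R$, $|R|\le r$ and $g_i\in\operatorname{span}\{g_j:j\in R\}$.
\end{definition}

From now on, fix $r,t\ge1$ and put $m=r+t$. The coordinates will be the $t$-subsets of $[m]$.

\begin{definition}[\cite{wz15}]
The binary matrix $H(m,t)$ has a row for each $(t-1)$-set $E\subseteq[m]$ and a column for each $t$-set $F\subseteq[m]$, with entry $1$ exactly when $E\subset F$. The rows with $1\notin E$ form the submatrix $H$.
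\end{definition}

If $1\notin E$, the only $t$-set containing both $E$ and $1$ is $E\cup\{1\}$. Listing these columns first, in the order of the rows, we get
\[
H=(I~~M),
\]
where $M$ records the inclusions between $(t-1)$-subsets and $t$-subsets of $\{2,\dots,m\}$. In other words, $M=H(m-1,t)$.

\section{Code Construction}
We compute with binary polynomials in $x_2,\dots,x_m$ and discard every monomial with a repeated variable. That is, we work in the commutative ring
\[
A=\mathbb{F}_2[x_2,\dots,x_m]/(x_2^2,\dots,x_m^2),
\]
which has the square-free monomials as a basis. Define $x_1=x_2+\cdots+x_m$. Squaring is additive in characteristic two, so $x_1^2=0$ as well. Hence
\begin{equation}\label{eq:rel}
x_1+\cdots+x_m=0,\qquad x_1^2=\cdots=x_m^2=0.
\end{equation}
For $S\subseteq[m]$, put $g_S=\prod_{i\in S}x_i$, with $g_\emptyset=1$.

The products $g_T$ with $|T|=t$ and $1\notin T$ are exactly the square-free monomials of degree $t$, so they are a basis of the degree-$t$ part of $A$. Write $g_F$, for every $t$-set $F\subseteq[m]$, as a column vector in this basis, and let $\mathcal{C}$ be the code generated by the matrix $G=(g_F)$. The basis is among the columns of $G$, so $\mathcal{C}$ has length $\binom mt$ and dimension $\binom{m-1}{t}$. Its rate is therefore $\frac{m-t}{m}=\frac{r}{r+t}$.

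For example, when $m=5$ and $t=3$ we have
\[
g_{\{1,2,3\}}=(x_2+x_3+x_4+x_5)x_2x_3=x_2x_3x_4+x_2x_3x_5.
\]

\begin{lemma}\label{lem}
For every $(t-1)$-set $E\subseteq[m]$,
\begin{equation}\label{eq:key}
\sum_{b\in[m]\setminus E}g_{E\cup\{b\}}=0.
\end{equation}
\end{lemma}
\begin{proof}
Multiply $x_1+\cdots+x_m=0$ by $g_E$. The terms $g_Ex_b$ with $b\in E$ vanish because $x_b^2=0$.
\end{proof}

\begin{theorem}[Wang and Zhang \cite{wz15}]\label{thm}
The binary code $\mathcal{C}$, of length $\binom{r+t}{t}$ and rate $\frac{r}{r+t}$, has the following properties.
\begin{itemize}
\item[(1)] Every coordinate has locality $r$ and availability $t$.
\item[(2)] Both $H$ and $H(m,t)$ are parity check matrices of $\mathcal{C}$.
\item[(3)] The minimum distance is $t+1$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Fix a coordinate $F$. For each of the $t$ elements $a\in F$, identity (\ref{eq:key}) with $E=F\setminus\{a\}$ says that $g_F$ is the sum of the $r$ columns indexed by
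\[
R_a=\bigl\{(F\setminus\{a\})\cup\{b\}:b\in[m]\setminus F\bigr\}.
\]
Every $F'\in R_a$ satisfies $F\setminus F'=\{a\}$. So the groups $R_a$ are pairwise disjoint, and none of them contains $F$.

(2) For $1\notin E$, identity (\ref{eq:key}) says that $g_{E\cup\{1\}}$ is the sum of the basis vectors $g_T$ with $T\supset E$. Thus
\[
G=(M^\tau~~I),
\]
and $H=(I~~M)$ is the standard parity check matrix for this systematic form. By (\ref{eq:key}), the remaining rows of $H(m,t)$ are also orthogonal to $\mathcal{C}$, so adding them does not change the code.

(3) A $t$-set has $t$ subsets of size $t-1$, so each row of $(M^\tau~~I)$ has weight $t+1$. Conversely, a codeword that is nonzero at $F$ is nonzero somewhere in each of the $t$ disjoint groups $R_a$, so its weight is at least $t+1$.
\end{proof}

\subsection{Relation with the exterior power}
This subsection is not needed for Theorem~\ref{thm}. The vectors $x_1,\dots,x_m$ are the columns of a generator matrix of the $[m,m-1]$ single-parity-check code, and $A$ is the exterior algebra of their span. So $\mathcal{C}$ is the $t$th exterior power of a single-parity-check code, just as the direct product code is the $t$th tensor power of one.

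For this reason the proof also works over any field $\mathbb{F}_q$. Take the exterior algebra on $x_2,\dots,x_m$, put $x_1=-(x_2+\cdots+x_m)$, and multiply the factors of $g_S$ in increasing order. Then (\ref{eq:rel}) still holds, and (\ref{eq:key}) holds with a sign on each term. Once the same signs are placed in $H(m,t)$, the argument above gives a $q$-ary code with the parameters (\ref{eq:par}) and the same repair groups.

\section{Comparisons with Other Proofs}
\subsection{Comparison with the Original Proof}
Wang and Zhang \cite{wz15} reach the dimension through two lemmas. The first uses the lexicographic order to split $H(m,t)$ recursively into four blocks. The second takes each row with $1\in E$, exhibits rows of $H$ that sum to it, and checks this sum separately on the two column blocks.

Neither step occurs here. The element $1$ is special in our choice of basis but not in the relations (\ref{eq:rel}), so Lemma~\ref{lem} proves the checks with $1\in E$ together with all the others. The formula $\operatorname{rank}H(m,t)=\binom{m-1}{t-1}$ becomes a consequence of Theorem~\ref{thm}. The repair groups and the lower bound on the distance are those of \cite{wz15}. We list the groups explicitly, which replaces an argument by contradiction for their disjointness.

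\subsection{Comparison with Other Routes to the Dimension}
\subsubsection{Simplicial homology}
The shortest earlier route that we know views $H(m,t)$ as a boundary map of a simplex over $\mathbb{F}_2$ (see, e.g., \cite{wildon}). One brings in the $(t+1)$-subsets and shows that $H(m,t)H(m,t+1)=0$ by counting the $t$-sets between a $(t-1)$-set and a $(t+1)$-set. One then proves exactness, by a cone construction or by bounding the ranks of both matrices.

That argument is already short, and our saving over it is smaller than our saving over \cite{wz15}. The two proofs are also related. The chain complex of a simplex is a Koszul complex \cite[Ch.~17]{eisenbud}, and it is classical that its cycle spaces are the exterior powers of the sum-zero hyperplane. We take this description as the definition of the code. As a result we need no second boundary map, no third family of subsets and no entrywise count. The only cancellation left is $(x_2+\cdots+x_m)^2=0$, which is the same statement in every degree $t$.

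\subsubsection{General theorems}
Linial and Rothschild \cite{linial} and Wilson \cite{wilson} determine the binary rank of inclusion matrices for general subset sizes. Quoting either result gives the dimension at once, but moves the work into a harder theorem.

Duursma and Li \cite[Sec.~4]{duursma} study codes spanned by the vectors of maximal minors of matrices having at least a given number of rows in a fixed code. The code $\mathcal{C}$ is the case in which all rows lie in the single-parity-check code. They find the dimension and information sets of their codes, and describe the dual by means of the Cauchy--Binet formula. In the present case Lemma~\ref{lem} supplies the checks directly, without determinants.

\section{Conclusions}
The Wang--Zhang code is generated by the $t$-fold products of $r+t$ elements that sum to zero and square to zero. In this form its dimension is a count of monomials. Its locality, availability, parity checks and minimum distance all follow from multiplying one linear relation by $t-1$ of these elements.

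\end{document}
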